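\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Tf}{\mathfrak T}
\newcommand{\Ls}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\BUC}{BUC}
\DeclareMathOperator{\BDO}{BDO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
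\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Toeplitz algebras and a sharp Tauberian theorem\\ for polyanalytic Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fulsche and Hagger computed the kernels of the Toeplitz quantization and of the Berezin transform on the true polyanalytic Fock spaces. We determine how stable these kernels are. Every shift-continuous operator with Berezin transform in $L^{3/2}$ is a compact perturbation of an element of the kernel, and on the non-analytic spaces this fails for every larger exponent. The same threshold holds for Toeplitz operators in Schatten classes. On the full polyanalytic Fock spaces, by contrast, it is enough that the Berezin transform vanishes at infinity. We also show that the Toeplitz algebra of a Weyl-invariant subspace of the Gaussian $L^2$-space over $\C^d$ equals the algebra $\Cc_1$ exactly when the subspace has finite multiplicity. On the non-analytic polyanalytic Fock spaces, the Toeplitz operators are not dense in $\Cc_1$, but sums of products of two of them are. This settles both questions posed by Fulsche and Hagger.
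\end{abstract}

\section{Introduction}

Two results underlie much of the operator theory on the Fock space $F^2$. By a theorem of Bauer and Isralowitz \cite{BI}, an element of the Toeplitz algebra is compact as soon as its Berezin transform vanishes at infinity. By a theorem of Xia \cite{Xia}, the Toeplitz operators are dense in the algebra they generate. Fulsche \cite{Fulsche} derived both from Werner's quantum harmonic analysis \cite{Werner} and identified the Toeplitz algebra with the algebra $\Cc_1$ of operators that depend norm-continuously on phase space shifts. Further descriptions of this algebra can be found in \cite{BF,Hagger21}. This approach works because the Toeplitz quantization and the Berezin transform are convolutions with a \emph{regular} operator, that is, one whose Fourier--Weyl transform has no zeros. Regularity is also the basic hypothesis in the Tauberian theorems of \cite{FLW,LS}.

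On the true polyanalytic Fock spaces $F^2_{(k)}$ with $k\ge2$, the higher Landau levels, regularity fails. The relevant Fourier--Weyl transform vanishes on the union of circles
\[
\Sigma_k=\{\xi\in\C: L_{k-1}(|\xi|^2)=0\},
\]
where $L_{k-1}$ is a Laguerre polynomial. Continuing the work of Hagger \cite{Hagger23}, Fulsche and Hagger \cite{FH} studied this situation and obtained two main results. First, the kernels of the Toeplitz quantization $f\mapsto T_{f,(k)}$ and of the Berezin transform $A\mapsto\widetilde A$ are, respectively,
\begin{equation}\label{eq:kernels}
X_k=\overline{\spann}^{\,w^*}\{e_\xi:\xi\in\Sigma_k\}
\quad\text{and}\quad
N_k=\overline{\spann}^{\,w^*}\{W_\xi:\xi\in\Sigma_k\},
\end{equation}
where the $e_\xi$ are characters and the $W_\xi$ are Weyl operators \cite[Theorems 3.4 and 3.5]{FH}. Second, on $F^2_{(k)}$ and on the full polyanalytic Fock spaces $F^2_n$, the algebra $\Cc_1$ coincides with the band-dominated operators and with the closures of the sufficiently and of the weakly localized operators \cite[Theorem 4.12 and Corollary 4.13]{FH}.

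The counterparts of the two theorems on $F^2$ were left open. Question~1 of \cite{FH} asks whether $A\in\Cc_1(F^2_{(k)})$ and $\widetilde A\in C_0(\C)$ imply $A\in\Kc+N_k$. Question~2 of \cite{FH}, which goes back to \cite[Question 33]{Hagger23}, asks whether the Toeplitz operators are dense in $\Cc_1(F^2_{(k)})$, or at least generate it. The generation problem for $F^2_n$ is raised at the beginning of \cite[Section 4]{FH}. We are not aware of an earlier solution to any of these problems.

\subsection{Main results}

Our first result is a sharp stability theorem for the kernels \eqref{eq:kernels}. Let $k\ge2$ and $1\le p<\infty$. In Theorem~\ref{thm:tauberian} we prove that each of the implications
\begin{align*}
f\in\BUC(\C),\ \ T_{f,(k)}\in\Tc^p\quad&\Longrightarrow\quad f\in C_0(\C)+X_k,\\
A\in\Cc_1(F^2_{(k)}),\ \ \widetilde A\in L^p(\C)\quad&\Longrightarrow\quad A\in\Kc+N_k
\end{align*}
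\emph{holds if and only if $p\le 3/2$}. In particular, the answer to \cite[Question 1]{FH} is negative, and it remains negative if $\Kc+N_k$ is replaced by its closure. For $F^2_n$ the same question has a positive answer (Theorem~\ref{thm:full}).

Our second result adds the Toeplitz algebra to the list of characterizations of $\Cc_1$. On $F^2_{(k)}$ and on $F^2_n$ we have
\[
\Cc_1=C^*(\{T_f:f\in\BUC(\C)\})=\overline{\spann}\{T_fT_g:f,g\in\BUC(\C)\}.
\]
Two factors are necessary for $k,n\ge2$, since $\Cc_1$ then contains an operator of norm one at distance one from all Toeplitz operators (Corollary~\ref{cor:poly}). The first equality is a special case of a classification valid in every dimension: a closed Weyl-invariant subspace of $L^2(\C^d,\mu)$ has this property if and only if it is a finite sum of irreducible ones (Theorem~\ref{thm:algebra}). No assumption on zero sets is needed.

Section~2 fixes the framework. Section~3 contains the Tauberian theorems, which rest on an endpoint estimate for the Helmholtz equation closely related to work of Goldberg \cite{Goldberg}. Section~4 deals with the Toeplitz algebra, and Section~5 lists two remaining problems.

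Throughout, $\Lc$, $\Kc$ and $\Tc^p$ denote the bounded, compact and Schatten $p$-class operators. We write $\BUC$ for the bounded uniformly continuous functions and $C_0$ for the continuous functions vanishing at infinity. The letter $C$ stands for constants that may change from line to line.

\section{Quantum harmonic analysis}

\subsection{Shifts and convolutions}

Let $\mathrm d\mu(z)=\pi^{-d}e^{-|z|^2}\dd z$ on $\C^d$ and $\sigma(z,w)=2\operatorname{Im}(z\cdot\overline w)$. The Weyl operators on $L^2(\C^d,\mu)$ are the unitaries
\[
W_zf(w)=e^{w\cdot\overline z-|z|^2/2}f(w-z),\qquad W_zW_w=e^{-i\sigma(z,w)/2}W_{z+w}.
\]
They act irreducibly on the subspace $F^2$ of entire functions. We put
\[
e_\xi(w):=e^{i\sigma(w,\xi)},\qquad \gamma(\xi):=e^{-|\xi|^2/2}.
\]

Let $\Hc\ne\{0\}$ be a closed subspace that is invariant under all $W_z$, with orthogonal projection $P$. The Toeplitz operator with symbol $f\in L^\infty(\C^d)$ is $T_f=PM_f|_\Hc$, where $M_f$ is multiplication by $f$. The map $f\mapsto T_f$ is a weak$^*$ continuous contraction. Functions and operators are shifted by $\alpha_z(f)=f(\cdot-z)$ and $\alpha_z(A)=W_zAW_{-z}$, so that $\alpha_z(T_f)=T_{\alpha_z(f)}$. The set
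\[
\Cc_1(\Hc):=\{A\in\Lc(\Hc):\|\alpha_z(A)-A\|\to0\text{ as }z\to0\}
\]
is a $C^*$-algebra.

For a finite complex measure $\nu$, in particular for an $L^1$-function, and a bounded function or operator $x$, let $\nu*x=\int\alpha_z(x)\dd\nu(z)$ as a weak$^*$ integral. This is weak$^*$ continuous in $x$, and $\|\nu*x\|\le\|\nu\|\|x\|$. With $\widehat\nu(\xi):=\int e_\xi(-z)\dd\nu(z)$ we have
\[
\nu*e_\xi=\widehat\nu(\xi)e_\xi,\qquad \nu*W_\xi=\widehat\nu(\xi)W_\xi .
\]
If $a=\widehat\nu$, we write $a^\vee:=\nu$. The $e_\xi$ span a weak$^*$ dense subspace of $L^\infty(\C^d)$, and the $W_\xi$ span a weak$^*$ dense subspace of $\Lc(F^2)$. Hence two weak$^*$ continuous linear maps agree once they agree on all $e_\xi$, respectively on all $W_\xi$. We refer to this argument as \emph{testing}.

Let $\Phi f$ be the Toeplitz operator on $F^2$ with symbol $f$, and let $\Psi A(z)=\langle AW_z1,W_z1\rangle$ be the Berezin transform on $F^2$. Then
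\[
\Phi e_\xi=\gamma(\xi)W_\xi,\qquad \Psi W_\xi=\gamma(\xi)e_\xi .
\]
We use the following known facts. For the first three see \cite{Fulsche,Werner}, and for the last one see \cite{KLSW} or \cite[Theorem 2.7]{FH}.
\begin{itemize}
\item[(Q1)] $\Phi$ and $\Psi$ are injective, weak$^*$ continuous contractions that commute with shifts. For $1\le p<\infty$, $\Phi$ maps $\BUC$, $C_0$ and $L^p\cap L^\infty$ into $\Cc_1$, $\Kc$ and $\Tc^p$, respectively, and $\Psi$ maps the latter spaces into the former.
\item[(Q2)] $\Phi(\BUC)$ is dense in $\Cc_1(F^2)$.
\item[(Q3)] Every $x$ in $\BUC$ or $\Cc_1$ is a norm limit of elements $a^\vee*x$ with $a\in C_c^\infty(\C^d)$.
\item[(Q4)] Let $Q,S\in\Tc^1(F^2)$ and assume that $\tr(QW_\xi)\neq0$ on a dense set of $\xi$. If $\tr(SW_zQW_{-z})=0$ for all $z$, then $S=0$.
\end{itemize}

\subsection{Weyl-invariant subspaces}

We recall the well-known tensor decomposition of $L^2(\C^d,\mu)$ (cf.\ \cite{Vasilevski}) in the form we need. The unitaries
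\[
D_\xi:=W_{-\xi}M_{e_\xi},\qquad D_\xi f(w)=e^{-\overline w\cdot\xi-|\xi|^2/2}f(w+\xi),
\]
commute with all $W_z$. They preserve the space $\overline{F^2}$ of antiholomorphic functions, where the substitution $w\mapsto\overline w$ turns $D_\xi$ into the Weyl operator $W_{-\overline\xi}$ on $F^2$. In particular, they act irreducibly on $\overline{F^2}$, and (Q4) applies to them.

We have $\langle W_zD_\xi1,1\rangle=\gamma(z)\gamma(\xi)=\langle W_z1,1\rangle\langle D_\xi1,1\rangle$. Therefore
\begin{equation}\label{eq:tensor}
W_z1\otimes D_\xi1\mapsto W_zD_\xi1
\end{equation}
extends to an isometry from the Hilbert space tensor product $F^2\otimes\overline{F^2}$ into $L^2(\C^d,\mu)$. It is onto because its range contains every $e_\xi=W_\xi D_\xi1$. Under this identification, $W_z$ becomes $W_z\otimes I$, $M_{e_\xi}$ becomes $W_\xi\otimes D_\xi$, and $v\in\overline{F^2}$ becomes $1\otimes v$.

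The projection $P$ commutes with all $W_z\otimes I$, so $P=I\otimes Q$ for a projection $Q$ on $\overline{F^2}$. Thus $\Hc=F^2\otimes V$ with $V=\Hc\cap\overline{F^2}$. We call $\dim V$ the \emph{multiplicity} of $\Hc$. Moreover,
\begin{equation}\label{eq:character}
T_{e_\xi}=W_\xi\otimes m(\xi),\qquad m(\xi):=QD_\xi|_V\in\Lc(V).
\end{equation}

\section{Polyanalytic Fock spaces}

In this section $d=1$. The space $F^2_n$ consists of the smooth $f\in L^2(\C,\mu)$ with $\partial_{\overline z}^nf=0$, and $F^2_{(k)}=F^2_k\ominus F^2_{k-1}$, where $F_0^2=\{0\}$. These spaces are Weyl-invariant. With $u_j(w)=w^j/\sqrt{j!}$ and $v_j=\overline{u_j}$ we have
\[
F^2_n=F^2\otimes\spann\{v_0,\dots,v_{n-1}\},\qquad F^2_{(k)}=F^2\otimes\C v_{k-1}.
\]
The Berezin transform is $\widetilde A(z)=\langle AW_zk_0,W_zk_0\rangle$, where $k_0$ is the normalized reproducing kernel at $0$. It equals $L_{k-1}(|w|^2)$ for $F^2_{(k)}$ and $n^{-1/2}\sum_{j<n}L_j(|w|^2)$ for $F^2_n$; see \cite[Section 3]{FH}.

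Fix $k\geq2$. We identify $F^2_{(k)}$ with its first tensor factor $F^2$ and write $\Phi_kf=T_{f,(k)}$ and $\Psi_kA=\widetilde A$. Both maps are weak$^*$ continuous contractions that commute with shifts. By \eqref{eq:character} and the classical formula $\langle W_\xi u_j,u_j\rangle=L_j(|\xi|^2)\gamma(\xi)$, or by the computations in \cite[Section 3]{FH},
\[
\Phi_ke_\xi=m_k(\xi)W_\xi,\qquad\Psi_kW_\xi=m_k(\xi)e_\xi,\qquad m_k(\xi):=L_{k-1}(|\xi|^2)\gamma(\xi).
\]
Consider the differential operator $\Ls:=L_{k-1}(-\Delta/4)$, which satisfies $\Ls e_\xi=L_{k-1}(|\xi|^2)e_\xi$. With the Gaussian $g:=(\gamma^2)^\vee$, testing gives
\begin{equation}\label{eq:link}
\Psi\Phi f=g*f,\qquad \Psi\Phi_kf=\Psi_k\Phi f=(\Ls g)*f\qquad(f\in L^\infty(\C)).
\end{equation}
Since $\Psi$ is injective, we obtain for $u\in L^\infty(\C)$ that
\begin{equation}\label{eq:null}
\Ls u=0\quad\Longrightarrow\quad u\in X_k\ \text{ and }\ \Phi u\in N_k .
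\end{equation}
Here and below, derivatives are distributional. This leads us to solving $\Ls v=h$ with $v\in C_0$.

\subsection{The Helmholtz equation}

Let $J(x)=J_0(|x|)$ on $\R^2$, and let $G(x)=-\frac i4H_0^{(1)}(|x|)$ be the outgoing fundamental solution of $\Delta+1$. We use the standard bounds $|J_0(t)|+|J_0'(t)|\le Ct^{-1/2}$ for $t>0$ and
\begin{equation}\label{eq:hankel}
|H_0^{(1)}(\zeta)|\le C|\zeta|^{-1/2}e^{-\operatorname{Im}\zeta},\qquad
|\zeta H_1^{(1)}(\zeta)|\le C(1+|\zeta|)^{1/2}e^{-\operatorname{Im}\zeta}
\end{equation}
for $0\le\arg\zeta\le\pi/4$. In this subsection, $\Fc\nu(\eta)=\int e^{-ix\cdot\eta}\dd\nu(x)$ is the Euclidean Fourier transform.

The next lemma is a variant of results of Goldberg \cite{Goldberg}. For $L^1$-functions whose Fourier transform vanishes on the unit circle, his paper contains the estimate \eqref{eq:weighted} and an $L^3$-bound for the Bochner--Riesz operator of order $-1$. We need a version for measures and for the resolvent, and we give a direct proof.

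\begin{lemma}\label{lem:L3}
There is a constant $C$ such that $\|G*\nu\|_3\le C\|\nu\|$ for every finite complex measure $\nu$ on $\R^2$ with $J*\nu=0$.
\end{lemma}

\begin{proof}
Let $\|\nu\|=1$, and let $F(r)$ be the mean of $|\Fc\nu|^2$ over the circle of radius $r$. As $J*\nu=0$,
\[
F(r)=\iint\big(J_0(r|x-y|)-J_0(|x-y|)\big)\dd\nu(x)\dd\overline\nu(y).
\]
For $\frac12\le r\le2$ and $t>0$ we have $|J_0(rt)-J_0(t)|\le C\min(t^{-1/2},|r-1|t^{1/2})$. Furthermore,
\[
\int_\R\min(t^{-1/2},|s|t^{1/2})\,|s|^{-3/2}\dd s=8
\]
for every $t>0$. Hence $\int_{1/2}^2F(r)|r-1|^{-3/2}\dd r\le C$. Using $F\le1$ for the remaining radii, we get
\begin{equation}\label{eq:weighted}
\int_{\R^2}\frac{|\Fc\nu(\eta)|^2}{\big|1-|\eta|^2\big|^{3/2}}\dd\eta\le C.
\end{equation}

For $0<\eps\le1$ let $G_\eps(x)=-\frac i4H_0^{(1)}((1+i\eps)|x|)$, so that $\Fc G_\eps(\eta)=((1+i\eps)^2-|\eta|^2)^{-1}$. Put
\[
K_\eps(x):=\partial_\eps G_\eps(x)=-\tfrac14|x|H_1^{(1)}((1+i\eps)|x|).
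\]
By \eqref{eq:hankel} and the inequality $\sqrt2\,|(1+i\eps)^2-|\eta|^2|\ge|1-|\eta|^2|+\eps$, we have
\[
\|K_\eps\|_\infty\le C\eps^{-1/2},\qquad|\Fc K_\eps(\eta)|\le C\big(\big|1-|\eta|^2\big|+\eps\big)^{-2}.
\]
With $\varphi_\eps:=K_\eps*\nu$, the first bound gives $\|\varphi_\eps\|_\infty\le C\eps^{-1/2}$ and
\[
G*\nu=G_1*\nu-\int_0^1\varphi_\eps\dd\eps .
\]
Since $G_1\in L^3$ by \eqref{eq:hankel}, it remains to estimate the integral. Let
\[
S(x)^2:=\int_0^1\eps^{3/2}|\varphi_\eps(x)|^2\dd\eps.
\]
As $\int_0^\infty\eps^{3/2}(t+\eps)^{-4}\dd\eps=Ct^{-3/2}$, Plancherel's theorem and \eqref{eq:weighted} show $\|S\|_2\le C$. We now split the integral as in Hedberg's argument \cite{Hedberg}. For every $\delta>0$, the uniform bound for $\eps\le\delta$ and the Cauchy--Schwarz inequality for $\eps>\delta$ yield
\[
\int_0^1|\varphi_\eps(x)|\dd\eps\le C\delta^{1/2}+\sqrt2\,\delta^{-1/4}S(x).
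\]
Choosing $\delta=S(x)^{4/3}$, or letting $\delta\to0$ if $S(x)=0$, we obtain the bound $CS(x)^{2/3}$. Finally, $\|S^{2/3}\|_3^3=\|S\|_2^2\le C$.
\end{proof}

\begin{proposition}\label{prop:solve}
For every $h\in L^{3/2}(\C)$ there is $v\in C_0(\C)$ with $\Ls v=h$.
\end{proposition}

\begin{proof}
We first treat $\Delta+1$ in place of $\Ls$. The space $Y=\{u\in C_0:(\Delta+1)u=0\}$ is closed and contains all translates of $J$. Hence every finite measure $\nu$ that annihilates $Y$ satisfies $J*\nu=0$. For $h\in C_c^\infty$, the function $G*h$ lies in $C_0$ and solves the equation. By the Hahn--Banach theorem and Lemma~\ref{lem:L3},
\[
\dist(G*h,Y)=\sup_{\nu\perp Y,\ \|\nu\|\le1}\Big|\int G*h\dd\nu\Big|
=\sup_{\nu\perp Y,\ \|\nu\|\le1}\Big|\int h\,(G*\nu)\dd x\Big|\le C\|h\|_{3/2}.
\]
So there is a solution $v\in C_0$ with $\|v\|_\infty\le2C\|h\|_{3/2}$. A general $h\in L^{3/2}$ is a series of test functions $h_j$ with $\sum\|h_j\|_{3/2}<\infty$, and the corresponding solutions can be summed in $C_0$.

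The zeros $t_1,\dots,t_{k-1}$ of $L_{k-1}$ are positive and simple, so $1/L_{k-1}(t)=\sum_jc_j/(t-t_j)$ for suitable constants $c_j$. By scaling, there are $w_j\in C_0$ with $(-\Delta/4-t_j)w_j=h$. Then $v=\sum_jc_jw_j$ satisfies $\Ls v=h$.
\end{proof}

\subsection{True polyanalytic Fock spaces}

We begin with the obstruction. Its building blocks are the wave packets of Knapp's example from Fourier restriction theory, which also serve to prove sharpness in \cite{Goldberg}.

\begin{proposition}\label{prop:counter}
There are $f\in\BUC(\C)$ and $A\in\Cc_1(F^2_{(k)})$, both of norm one, such that $T_{f,(k)}\in\Tc^p$ and $\widetilde A\in L^p(\C)\cap C_0(\C)$ for all $p>3/2$, but
\[
\dist(f,C_0(\C)+X_k)=\dist(A,\Kc+N_k)=1 .
\]
\end{proposition}

\begin{proof}
Let $r$ be the largest radius occurring in $\Sigma_k$. For $j\in\N$ put
\[
\delta_j=4^{-j},\qquad\xi_j=r+\delta_j,\qquad R_j(x+iy)=\delta_j^{1/2}x+i\delta_jy .
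\]
Choose $b\in C_c^\infty(\C)$ with $0\le b\le1$ and $b=1$ on the closed unit disc, and let
\[
f_j(z):=e_{\xi_j}(z)\,b(R_jz/j),\qquad\text{where } e_{\xi_j}(x+iy)=e^{2i\xi_jy}.
\]
Pick $z_j\in\C$ such that the supports of the $\alpha_{z_j}(f_j)$ have mutual distance at least one, and set $f:=\sum_j\alpha_{z_j}(f_j)$. Then $\|f\|_\infty=1$, and $f$ is smooth with bounded derivatives.

Next, define $\Theta u:=W_r\Phi(e_{-r}u)$ for $u\in L^\infty(\C)$. This is a weak$^*$ continuous contraction with
\[
\Theta e_\xi=\theta(\xi)W_\xi,\qquad\theta(\xi):=\gamma(\xi-r)e^{-i\sigma(r,\xi)/2}.
\]
By testing, $\Theta$ commutes with shifts and convolutions. Hence $A:=\Theta f$ lies in $\Cc_1$ and $\|A\|\le1$.

\emph{Integrability.} Direct differentiation gives $(\Delta+4r^2)f_j(z)=\delta_je_{\xi_j}(z)b_j(R_jz/j)$, where
\[
b_j=-4(2r+\delta_j)b+\frac{4i\xi_j}{j}\partial_yb+\frac1{j^2}\partial_x^2b+\frac{\delta_j}{j^2}\partial_y^2b .
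\]
Every derivative of $b_j$ is bounded uniformly in $j$. Since $\Ls$ is the product of $\Delta+4r^2$ and a differential operator with constant coefficients, it follows that $|\Ls f_j|\le C\delta_j$. The support of $f_j$ has area $Cj^2\delta_j^{-3/2}$, so
\[
\|\Ls f\|_p^p\le C\sum_jj^2\delta_j^{\,p-3/2}<\infty\qquad(p>3/2).
\]
By \eqref{eq:link} and the injectivity of $\Psi$ we have $\Phi_kf=\Phi(\Ls f)$, which lies in $\Tc^p$ by (Q1). For the Schwartz function $\rho=(\gamma\theta)^\vee$, testing gives $\Psi_k\Theta u=(\Ls\rho)*u$ for all $u\in L^\infty$. Thus $\widetilde A=\rho*\Ls f\in L^p\cap C_0$.

\emph{Distance.} Let $\psi\ge0$ be a Schwartz function with integral one such that $\widehat\psi$ is supported in the open unit disc. Put
\[
h_j(z):=\delta_j^{3/2}\psi(R_jz)e_{\xi_j}(z),\qquad\Lambda_jx:=h_j*\alpha_{-z_j}(x),
\]
where $x$ is a function or an operator. As $\|h_j\|_1=1$, each $\Lambda_j$ is a weak$^*$ continuous contraction. For real $s,t$ we have
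\[
\widehat{h_j}(\xi_j+s+it)=\widehat\psi\big(\delta_j^{-1}s+i\delta_j^{-1/2}t\big).
\]
So $\widehat{h_j}(\xi_j)=1$, and $\widehat{h_j}$ vanishes on the half-plane $\operatorname{Re}\xi\le r$, which contains $\Sigma_k$. By \eqref{eq:kernels}, $\Lambda_j$ annihilates $X_k$ and $N_k$.

Since $\|h_j\|_1=1$ and $\|h_j\|_\infty\to0$, we have $\Lambda_jv\to0$ uniformly for every $v\in C_0$. If $K$ is compact, the matrix coefficients of $z\mapsto\alpha_z(K)$ lie in $C_0$, and so $\Lambda_jK\to0$ in the weak$^*$ topology.

On the other hand, $\alpha_{-z_j}(f)$ agrees with $e_{\xi_j}$ on $\{z:|R_jz|\le j\}$, and $h_j*e_{\xi_j}=e_{\xi_j}$. For $j\ge2|w|$ this gives
\[
|\Lambda_jf(w)-e_{\xi_j}(w)|\le2\int_{|z|>j/2}\psi(z)\dd z .
\]
Hence $\Lambda_jf\to e_r$ and $\Lambda_jA=\Theta\Lambda_jf\to\Theta e_r=W_r$ in the weak$^*$ topology. For $u\in C_0+X_k$ and $B\in\Kc+N_k$ we conclude that $\Lambda_j(f-u)\to e_r$ and $\Lambda_j(A-B)\to W_r$. The norm is weak$^*$ lower semicontinuous, so $\|f-u\|_\infty\ge1$ and $\|A-B\|\ge1$.
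\end{proof}

We can now prove the main theorem of this section.

\begin{theorem}\label{thm:tauberian}
Let $k\ge2$ and $1\le p<\infty$. The following are equivalent:
\begin{itemize}
\item[(1)] $p\le3/2$.
\item[(2)] Every $f\in\BUC(\C)$ with $T_{f,(k)}\in\Tc^p$ belongs to $C_0(\C)+X_k$.
\item[(3)] Every $A\in\Cc_1(F^2_{(k)})$ with $\widetilde A\in L^p(\C)$ belongs to $\Kc(F^2_{(k)})+N_k$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:counter}, (2) and (3) fail for $p>3/2$. For $p\le3/2$ we have $\Tc^p\subseteq\Tc^{3/2}$ and $L^p\cap L^\infty\subseteq L^{3/2}$, so it remains to prove (2) and (3) for $p=3/2$.

Fix $\chi\in C_c^\infty(\C)$ with $\chi=1$ in a neighborhood of $\Sigma_k$. For $a\in C_c^\infty(\C)$ the function
\[
a_1:=\frac{a(1-\chi)}{\gamma m_k},
\]
extended by zero to $\Sigma_k$, also lies in $C_c^\infty(\C)$.

Let $f$ be as in (2). By (Q1), $h:=\Psi\Phi_kf$ lies in $L^{3/2}\cap C_0$. Put $f_0:=\chi^\vee*f$. Both $h$ and $f_0$ are defined for any $f\in L^\infty$, and testing shows that
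\[
\Ls f_0=(\chi\gamma^{-2})^\vee*h,\qquad a^\vee*(f-f_0)=a_1^\vee*h .
\]
The second identity and (Q3) give $f-f_0\in C_0$. The first one gives $\Ls f_0\in L^{3/2}$, so Proposition~\ref{prop:solve} provides $v\in C_0$ with $\Ls(f_0-v)=0$. By \eqref{eq:null}, $f_0-v\in X_k$. This proves (2).

Now let $A$ be as in (3). Then $h:=\Psi_kA$ lies in $L^{3/2}\cap\BUC\subseteq C_0$. Put $f_0:=(\chi\gamma^{-2})^\vee*\Psi A$. Testing on the Weyl operators shows that
\[
\Ls f_0=(\chi\gamma^{-2})^\vee*h,\qquad a^\vee*(A-\Phi f_0)=\Phi(a_1^\vee*h).
\]
By the second identity, (Q1) and (Q3), the operator $A-\Phi f_0\in\Cc_1$ is compact. As before, there is $v\in C_0$ with $\Ls(f_0-v)=0$. Then $\Phi v$ is compact, and $\Phi(f_0-v)\in N_k$ by \eqref{eq:null}. This proves (3).
\end{proof}

\subsection{Full polyanalytic Fock spaces}

The Berezin transform on $F^2_n$ also has a non-trivial kernel for $n\ge2$ \cite[Proposition 3.17]{MT}. Here no integrability is needed.

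\begin{theorem}\label{thm:full}
Let $n\in\N$ and $A\in\Cc_1(F^2_n)$. Then $\widetilde A\in C_0(\C)$ if and only if $A=K+B$ with $K$ compact and $\widetilde B=0$.
\end{theorem}

\begin{proof}
The condition is sufficient because $W_zk_0\to0$ weakly as $|z|\to\infty$.

For the converse, note that \eqref{eq:tensor} maps $e^{w\overline z}\otimes e^{-\overline w\xi}$ to $e^{w\overline z-\overline w\xi+\overline z\xi}$. Comparing the coefficients of $(\overline z\xi)^j$, we see that $(-1)^ju_j\otimes v_j$ corresponds to $L_j(|w|^2)$. Hence $k_0=n^{-1/2}\sum_{j<n}(-1)^ju_j\otimes v_j$.

For $\iota=(i,j)\in\{0,\dots,n-1\}^2$, let $E_\iota$ be the matrix unit that maps $v_j$ to $v_i$. We write operators on $F^2_n$ as $A=\sum_\iota A_\iota\otimes E_\iota$. The Berezin transform of $W_\xi\otimes E_\iota$ is $\gamma(\xi)p_\iota(\xi)e_\xi$, where
\[
p_\iota(\xi)=\frac{(-1)^{i+j}}{n\gamma(\xi)}\langle W_\xi u_j,u_i\rangle
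\]
is a polynomial in $\xi,\overline\xi$ of degree at most $i+j$. We have $p_{(0,0)}=1/n$, and $p_{\iota_0}(\xi)=L_{n-1}(|\xi|^2)/n$ for $\iota_0=(n-1,n-1)$. Therefore
\[
q:=\sum_\iota|p_\iota|^2\ge c(1+|\xi|)^{4n-4}
\]
for some $c>0$. Each of the functions $s=\overline{p_\iota}p_\kappa/q-\delta_{\iota\iota_0}\delta_{\kappa\iota_0}$ is a polynomial of degree less than $4n-4$ divided by $q$. Thus $|\partial^\beta s(\xi)|\le C_\beta(1+|\xi|)^{-1-|\beta|}$ for all $\beta$. Decompose $s=\sum_{l\ge0}s_l$ with a smooth dyadic partition of unity. The functions $2^ls_l(2^l\,\cdot)$ form a bounded set in $C_c^\infty$, so $\|s_l^\vee\|_1\le C2^{-l}$. It follows that there are finite measures $\nu_{\iota\kappa}$ with $\widehat{\nu_{\iota\kappa}}=\overline{p_\iota}p_\kappa/q$.

Define a weak$^*$ continuous map $\Pi$ on $\Lc(F^2_n)$ by $(\Pi A)_\iota:=\sum_\kappa\nu_{\iota\kappa}*A_\kappa$. It preserves $\Cc_1(F^2_n)$. Testing on the operators $W_\xi\otimes E_\kappa$ gives
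\[
\widetilde{\Pi A}=\widetilde A,\qquad
a^\vee*(\Pi A)_\iota=\Phi\Big(\Big(\frac{a\overline{p_\iota}}{q\gamma^2}\Big)^\vee*\widetilde A\Big)\qquad(a\in C_c^\infty(\C)).
\]
If $A\in\Cc_1(F^2_n)$ and $\widetilde A\in C_0$, then $K:=\Pi A$ is compact by the second identity, (Q1) and (Q3). By the first identity, $B:=A-K$ has Berezin transform zero.
\end{proof}

\section{Operator algebras}

We return to an arbitrary dimension $d$ and a closed Weyl-invariant subspace $\Hc=F^2\otimes V\neq\{0\}$. Its Toeplitz algebra is
\[
\Tf(\Hc):=C^*(\{T_f:f\in\BUC(\C^d)\})\subseteq\Cc_1(\Hc).
\]
If $\dim V<\infty$, then $\Cc_1(\Hc)=\Cc_1(F^2)\otimes\Lc(V)$, and this algebra contains $T_f$ for every $f\in L^\infty$. Indeed, $\alpha_z(T_f)=PD_{-z}M_fD_z|_\Hc$, and $\|(D_z-I)P\|\to0$ as $z\to0$ because $Q$ has finite rank.

We first reduce density questions to linear algebra. The argument is the classical localization proof of Wiener's Tauberian theorem, with matrices in place of scalars.

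\begin{proposition}\label{prop:density}
Let $\dim V<\infty$, and let $B_j=W_{\eta_j}\otimes Y_j$, $j\in\mathcal J$, be a family of operators on $\Hc$ such that
\[
\spann\{m(\xi-\eta_j)Y_j:j\in\mathcal J\}=\Lc(V)\qquad\text{for every }\xi\in\C^d.
\]
Then the finite sums $\sum_jT_{f_j}B_j$ with $f_j\in\BUC(\C^d)$ are dense in $\Cc_1(\Hc)$.
\end{proposition}

\begin{proof}
Let $\mathcal W$ be the set of functions $c$ such that $ac\in\widehat{L^1}$ for all $a\in C_c^\infty(\C^d)$. It is a shift-invariant algebra that contains all smooth functions. By Wiener's lemma, $a/c\in\widehat{L^1}$ whenever $c\in\mathcal W$ has no zeros on $\supp a$. The matrix entries of $m$ belong to $\mathcal W$, since by \eqref{eq:character}
\[
\gamma(\xi)\langle m(\xi)v,v'\rangle=\int e_\xi\,v\,\overline{v'}\dd\mu\qquad(v,v'\in V).
\]
Again by \eqref{eq:character},
\[
T_{e_{-\eta_j}e_\xi}B_j=W_\xi\otimes Z_j(\xi),\qquad Z_j(\xi):=e^{-i\sigma(\xi,\eta_j)/2}m(\xi-\eta_j)Y_j .
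\]

Fix $X\in\Lc(V)$ and $\xi_0\in\C^d$. Choose $\mathcal J_0\subseteq\mathcal J$ such that $(Z_j(\xi))_{j\in\mathcal J_0}$ is a basis of $\Lc(V)$ for $\xi=\xi_0$, and hence for all $\xi$ in an open neighborhood $U$ of $\xi_0$. On $U$ we can write
\[
\gamma(\xi)X=\sum_{j\in\mathcal J_0}c_j(\xi)Z_j(\xi).
\]
Let $a\in C_c^\infty(U)$. Cramer's rule and Wiener's lemma show that $ac_j\in\widehat{L^1}$. Testing now yields, for every $f\in L^\infty$,
\[
\Phi(a^\vee*f)\otimes X=\sum_{j\in\mathcal J_0}T_{f_j}B_j,\qquad f_j:=e_{-\eta_j}\cdot\big((ac_j)^\vee*f\big)\in\BUC(\C^d).
\]
By a partition of unity, $\Phi(a^\vee*f)\otimes X$ is a finite sum of the required form for every $a\in C_c^\infty(\C^d)$. These operators span a dense subspace of $\Cc_1(F^2)\otimes\Lc(V)$ by (Q2) and (Q3).
\end{proof}

To apply this to products of Toeplitz operators, we consider the spaces
\[
E_\ell(\xi):=\spann\{m(\xi_1)\cdots m(\xi_\ell):\xi_1+\dots+\xi_\ell=\xi\},\qquad E(\xi):=\bigcup_{\ell\ge1}E_\ell(\xi).
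\]
The union is increasing because $m(0)=I$.

\begin{lemma}\label{lem:words}
Let $\dim V<\infty$.
\begin{itemize}
\item[(a)] $E(\xi)=\Lc(V)$ for every $\xi\in\C^d$.
\item[(b)] If $\tr m\ne0$ on a dense set, then $E_2(\xi)=\Lc(V)$ for every $\xi\in\C^d$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $m$ is continuous and satisfies $m(\xi)^*=m(-\xi)$. Its values span $\Lc(V)$, because the $D_\xi$ span a weak$^*$ dense subspace of $\Lc(\overline{F^2})$. We have $E(\xi)E(\eta)\subseteq E(\xi+\eta)$ and $E(\xi)^*=E(-\xi)$. In particular, $E(0)$ is a finite-dimensional unital $C^*$-algebra. Let $q$ be a minimal projection in it, so that $qE(0)q=\C q$.

Regard $m_q(\xi):=qm(\xi)q\in E(\xi)$ as an operator on $qV$. Then $m_q(\xi)^*m_q(\xi)\in\C q$. On a small ball $B$ around $0$ we have $m_q\ne0$, so
\[
u(\xi):=m_q(\xi)/\|m_q(\xi)\|\in E(\xi)\qquad(\xi\in B)
\]
is a continuous family of unitaries on $qV$. For $\xi,\eta\in B$, the operator $u(\xi)u(\eta)u(\xi)^*u(\eta)^*$ lies in $qE(0)q$ and has determinant one. It is therefore a scalar taken from a finite set of roots of unity. By continuity this scalar is $1$, so the $u(\xi)$ commute.

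For arbitrary $\xi$, choose $l\in\N$ with $\xi/l\in B$ and put $w(\xi):=u(\xi/l)^l\in E(\xi)$. Then $m_q(\xi)w(\xi)^*\in\C q$, that is, $m_q(\xi)\in\C w(\xi)$. Hence all $m_q(\xi)$ commute. As they span $\Lc(qV)$, the projection $q$ has rank one. Consequently $w(\xi)$ is a non-zero multiple of $q$, and so $q\in E(\xi)$ for every $\xi$. It follows that
\[
m(\eta)\,q\,m(\zeta)\in E(\eta)E(\xi-\eta-\zeta)E(\zeta)\subseteq E(\xi)
\]
for all $\xi,\eta,\zeta$. These operators span the ideal generated by $q$, which is $\Lc(V)$.

(b) Suppose that $X\in\Lc(V)$ satisfies $\tr(Xm(\eta)m(\xi-\eta))=0$ for all $\eta$, and extend $X$ by zero to $\overline{F^2}$. Since $D_{\xi-\eta}$ is a unimodular multiple of $D_{-\eta}D_\xi$, we get
\[
\tr(D_\xi X\,D_\eta QD_{-\eta})=0\qquad(\eta\in\C^d).
\]
As $\tr(QD_\zeta)=\tr m(\zeta)$, (Q4) gives $D_\xi X=0$. Thus $X=0$.
\end{proof}

For single Toeplitz operators there is an exact distance formula.

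\begin{lemma}\label{lem:distance}
For $\xi\in\C^d$ and $X\in\Lc(V)$ we have
\[
\inf_{f\in L^\infty}\|W_\xi\otimes X-T_f\|=\inf_{c\in\C}\|X-c\,m(\xi)\| .
\]
\end{lemma}

\begin{proof}
Taking $f=ce_\xi$ proves ``$\le$''. For the converse, let $f\in L^\infty$, choose $\psi\ge0$ with integral one, and put $h_t(z)=t^{2d}\psi(tz)e_\xi(z)$. Convolution with $h_t$ is a contraction that fixes $W_\xi\otimes X$ and maps $T_f$ to $T_{h_t*f}$. For each $z$ we have $\|\alpha_z(h_t)-e_\xi(-z)h_t\|_1\to0$ as $t\to0$. Hence any weak$^*$ cluster point $u$ of $h_t*f$ as $t\to0$ satisfies $\alpha_z(u)=e_\xi(-z)u$ for all $z$. This means $u=ce_\xi$ for some $c\in\C$. Therefore
\[
\|X-c\,m(\xi)\|=\|W_\xi\otimes X-T_u\|\le\|W_\xi\otimes X-T_f\|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:algebra}
Let $\Hc=F^2\otimes V$ be a non-zero closed Weyl-invariant subspace of $L^2(\C^d,\mu)$. Then
\[
\Tf(\Hc)=\Cc_1(\Hc)\quad\Longleftrightarrow\quad\dim V<\infty .
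\]
If $\dim V<\infty$, the following statements hold as well:
\begin{itemize}
\item[(1)] The set $\{T_f:f\in L^\infty(\C^d)\}$ is dense in $\Cc_1(\Hc)$ if and only if $\dim V=1$ and $m$ has no zeros. Otherwise, $\Cc_1(\Hc)$ contains an operator of norm one at distance one from this set.
\item[(2)] If $V$ consists of polynomials, then there are $\eta_1,\dots,\eta_N\in\C^d$ such that the operators $\sum_{j=1}^NT_{f_j}T_{e_{\eta_j}}$ with $f_j\in\BUC(\C^d)$ are dense in $\Cc_1(\Hc)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\dim V<\infty$. Up to a unimodular factor, the product $T_{e_{\xi_2}}\cdots T_{e_{\xi_\ell}}$ equals $W_{\xi_2+\dots+\xi_\ell}\otimes m(\xi_2)\cdots m(\xi_\ell)$. By Lemma~\ref{lem:words}(a), the family of all such products satisfies the hypothesis of Proposition~\ref{prop:density}. Hence $\Tf(\Hc)=\Cc_1(\Hc)$.

Now let $V$ contain an orthonormal sequence $(y_j)_{j\in\N}$. Let $\mathcal S_j$ be the set of functions with $\|f\|_\infty\le1$ and Lipschitz constant at most $j$. It is compact with respect to locally uniform convergence, and $f\mapsto T_f$ is continuous from $\mathcal S_j$ to the strong operator topology. So
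\[
\Gamma_j:=\{T_{f_1}\cdots T_{f_j}(1\otimes y_j):f_1,\dots,f_j\in\mathcal S_j\}
\]
is a compact subset of $\Hc$. We can thus choose $n_1<n_2<\dots$ such that $|\langle x,1\otimes y_{n_j}\rangle|\le1/j$ for all $x\in\Gamma_j$. As $T_1=I$, it follows that
\[
\langle A(1\otimes y_j),1\otimes y_{n_j}\rangle\to0
\]
whenever $A$ is a finite product of Toeplitz operators with bounded Lipschitz symbols. Such symbols are dense in $\BUC$, so the same holds for all $A\in\Tf(\Hc)$. If $X\in\Lc(V)$ is a partial isometry with $Xy_j=y_{n_j}$, then $I\otimes X$ lies in $\Cc_1(\Hc)$ but does not have this property. Hence $\Tf(\Hc)\ne\Cc_1(\Hc)$.

(1) If $\dim V=1$ and $m$ has no zeros, we are in the known regular case \cite{Werner}, which also follows from Proposition~\ref{prop:density} with the single operator $B=I$. If $m(\xi)=0$, then $W_\xi\otimes I$ has distance one from the Toeplitz operators by Lemma~\ref{lem:distance}. If $\dim V\ge2$, the same lemma with $\xi=0$ shows this for $I\otimes X$, where $X$ is an off-diagonal matrix unit.

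(2) Here $m=\gamma p$, where $p$ is a matrix polynomial in $\xi,\overline\xi$ with $p(0)=I$. So $\tr m\ne0$ on a dense set, and Lemma~\ref{lem:words}(b) applies. For a finite set $F\subseteq\C^d$, let $Z_F$ be the set of all $\xi$ for which the matrices $p(\xi-\eta)p(\eta)$, $\eta\in F$, do not span $\Lc(V)$. These sets are real algebraic and decrease as $F$ grows. By the lemma, their intersection is empty. By Hilbert's basis theorem, $Z_F=\emptyset$ for some finite $F$. Now apply Proposition~\ref{prop:density} to the operators $T_{e_\eta}$, $\eta\in F$.
\end{proof}

We finally specialize to the polyanalytic Fock spaces. Following \cite[Section 4]{FH}, we denote the sufficiently localized, weakly localized and band-dominated operators on $\Hc$ by $\Ac_{sl}(\Hc)$, $\Ac_{wl}(\Hc)$ and $P\BDO P$.

\begin{corollary}\label{cor:poly}
Let $\Hc=F^2_{(k)}$ or $\Hc=F^2_n$. Then
\begin{align*}
\overline{\spann}\{T_fT_g:f,g\in\BUC(\C)\}&=\Tf(\Hc)=\Cc_1(\Hc)\\
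&=\overline{\Ac}_{sl}(\Hc)=\overline{\Ac}_{wl}(\Hc)=P\BDO P .
\end{align*}
The Toeplitz operators with bounded symbols are dense in this algebra only if $\Hc=F^2$. On $F^2_{(k)}$ with $k\geq2$, every $W_\xi$ with $\xi\in\Sigma_k$ has distance one from them, whereas
\[
\{T_f+T_gT_{e_\eta}:f,g\in\BUC(\C)\}
\]
is dense for each fixed $\eta$ with $|\eta|>2\max_{\xi\in\Sigma_k}|\xi|$.
\end{corollary}

\begin{proof}
The first two equalities and the assertions on single Toeplitz operators follow from Theorem~\ref{thm:algebra} and Lemma~\ref{lem:distance}. The remaining equalities are \cite[Theorem 4.12 and Corollary 4.13]{FH}. For the last claim, note that $m_k(\eta)\ne0$ and that $m_k$ and $m_k(\cdot-\eta)$ have no common zero. So Proposition~\ref{prop:density} applies to the pair $I$, $T_{e_\eta}$.
\end{proof}

\begin{remark}
For general $V$ there is no bound on the number of factors, even if $d=\dim V=1$. Let $V$ be spanned by a vector that has compact support in the Schr\"odinger model of the $D_\xi$. Then $m$ is supported in a strip $\Omega$. Given $\ell$, choose $h\in L^1(\C)$ and $\xi\in\C$ such that $\widehat h(\xi)\ne0$ and $\widehat h$ vanishes on the $\ell$-fold sum $\Omega+\dots+\Omega$. Testing in one symbol at a time shows that $h*(T_{f_1}\cdots T_{f_\ell})=0$ for all bounded symbols. Hence $W_\xi$ is not in the closed span of these products.
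\end{remark}

\section{Discussion}

The zeros of $m_k$ affect the two problems in different ways. Multiplication by $T_{e_\eta}$ moves the zero set, which is why the zeros leave no trace in the Toeplitz algebra. In the Tauberian problem they cannot be moved, and their geometry determines the answer. The exponent $3/2$ reflects the size $\delta^{1/2}\times\delta$ of the largest rectangles in the $\delta$-neighborhood of a circle.

Theorem~\ref{thm:tauberian} is sharp on the $L^p$-scale, but we do not know the optimal pointwise condition.

\begin{question}
Let $k\ge2$. For which $s>0$ do $A\in\Cc_1(F^2_{(k)})$ and $\widetilde A(z)=O(|z|^{-s})$ imply $A\in\Kc+N_k$?
\end{question}

By Theorem~\ref{thm:tauberian}, every $s>4/3$ is admissible. Moreover, unlike Section~4, our Section~3 is restricted to one complex variable. For tensor products of true polyanalytic Fock spaces the zero set is a union of cylinders over circles, which may intersect.

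\begin{question}
What is the analogue of Theorem~\ref{thm:tauberian} for $F^2_{(k_1)}\otimes\dots\otimes F^2_{(k_d)}$?
\end{question}

\end{document}
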